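# Allocating Chores with Submodular Costs: A Lower Bound of 4/3 for Approximate EFX

Claude

*Autonomous unpublished manuscript*

## Abstract

When a reviewer is assigned two papers on the same topic, reading the first makes the second easier. Submodular cost functions capture such savings. We study how closely envy-freeness up to any item (EFX) can be approximated for indivisible chores with submodular costs. The strongest lower bound we are aware of is below 1.11, and it comes from an additive instance. We show that no ratio below 4/3 can be guaranteed. This holds even if all chores have the same individual cost and almost $n$ chores may be discarded, where $n$ is the number of agents. More generally, for costs of curvature $\kappa$ we rule out every ratio below $4/(4-\kappa)$. We also give a polynomial-time 2-EFX algorithm for a class of subadditive instances that contains our construction. The exact ratio for submodular costs remains open.

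## 1 Introduction

In the fair allocation of chores, a set $M$ of $m$ indivisible tasks must be divided among a set $N$ of $n$ agents, each with her own cost function. Envy cannot always be avoided, so one asks for a relaxation. An allocation is *envy-free up to any item* (EFX) [4] if no agent envies another after any one chore is removed from her own bundle. It is *$\alpha$-EFX* if her remaining cost is at most $\alpha$ times her cost for any other bundle.

Tasks often share preparation, equipment or travel, and then a bundle costs less than the sum of its parts. The standard classes of such costs are

$$\text{additive}\subset\text{submodular}\subset\text{XOS}\subset\text{subadditive}.$$

Exact EFX allocations can fail to exist in each class. This leaves the question of which approximation ratio each class admits.

**Additive Costs.** Zhou and Wu [17] gave an $O(n^2)$-approximation. Garg, Murhekar and Qin [9] proved that 4-EFX allocations exist, and Garg and Murhekar [8] improved the ratio to 2. He and Tao [10] showed that exact EFX allocations need not exist for $n\ge4$. Qin et al. [15] gave an instance with four agents whose optimal ratio lies between 1.10 and 1.11.

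**XOS and Subadditive Costs.** Lin, Liu, Tao and Zhou [11] constructed an instance with binary XOS costs and no EFX allocation. Christoforidis [5] strengthened their construction to exclude every ratio below 2. For three agents with subadditive costs, 2-EFX allocations exist [1].

**Submodular Costs.** Christoforidis [5] gave a three-agent instance that excludes ratios below 20/19. For an arbitrary number of agents, the best lower bound we know of is the additive one from [15]. Thus the known lower bounds do not distinguish submodular costs from additive costs, although the bound rises to 2 for XOS costs.

### 1.1 Discussion on Existing Constructions

We first recall the XOS instances of [5, 11] and explain what prevents them from being submodular.

There are $m=3n-1$ chores, and each agent labels every chore with 0 or 1. Her cost for a bundle is the number of occurrences of its more frequent label. We say that she *splits* a pair of chores if she gives them different labels. A split pair costs 1 and an unsplit pair costs 2.

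Some agents must receive at least three chores, and some at most two. Any three chores contain an unsplit pair. Hence an agent with three or more chores can tolerate neither a singleton nor a split pair in another agent's hands. The labels are chosen so that this conflict cannot be avoided.

These costs are not submodular. If an agent splits $\{x,y\}$ and $\{x,z\}$, then submodularity would give $c(\{y,z\})\le c(\{x,y\})+c(\{x,z\})-c(x)$.

**Observation 1.1.** *If single chores cost 1 and unsplit pairs cost 2, then submodularity allows a common cost for split pairs only if it is at least 3/2.*

The natural repair is the following function.

| Bundle | empty | one chore | split pair | any other bundle |
|---|---|---|---|---|
| Cost | $0$ | $1$ | $3/2$ | $2$ |

*Table 1: The function $f_i$.*

This function is submodular, but the resulting instance has an exact EFX allocation. Agent 1 can choose $n-1$ disjoint pairs that she does not split, hand them to the others, and keep everything else at cost 2.

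**Observation 1.2.** *The cost must keep growing on large bundles. Otherwise one agent can absorb all surplus chores.*

We therefore mix $f_i$ with the cardinality function. The mixture narrows the gap between split and unsplit pairs, so cardinality must receive little weight. It then rules out only very large bundles, and the labels must rule out every other allocation. This requires an expansion property for collections of almost $n$ pairs.

### 1.2 Our Results

**Main Result** (Theorem 3.1 and Corollary 3.2). *For every $\alpha<4/3$ and all sufficiently large $n$, there is an instance with $n$ agents, $3n-1$ chores and monotone submodular costs that has no $\alpha$-EFX allocation. Moreover, every $\alpha$-EFX partial allocation leaves at least $n-O_\alpha(\log n)$ chores unallocated.*

In these instances, every chore costs 1 on its own to every agent, and all marginal costs are positive. For each curvature $\kappa\in(0,1)$, the construction gives the lower bound $4/(4-\kappa)$.

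The use of $3n-1$ labelled chores is due to Lin et al. [11], and the pair-expansion argument follows Christoforidis [5]. What we add is the submodular cost function and a random labelling whose expansion extends to $n-O(\log n)$ pairs.

We give two complementary results. Proposition 3.6 shows that a comparison between one pair and the agents' best triples cannot yield more than $4/(4-\kappa)$. Theorem 4.1 gives a 2-EFX allocation whenever costs are subadditive and the agents agree on all nonzero single-chore costs.

Our bounds do not match. For submodular instances with this agreement property, we place the optimal ratio in $[4/3,2]$ but do not determine it.

### 1.3 Other Related Works

**Exact EFX for Chores.** Christoforidis and Santorinaios [6] proved non-existence for superadditive costs. Tao et al. [16] proved existence for binary cancelable costs and obtained 2-EFX allocations for binary submodular costs. Lin, Wu and Zhou [12] proved existence for restricted additive costs.

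**Computation and Goods.** Polynomial-time approximations for additive chores are studied in [14, 15]. For goods, counterexamples to EFX with submodular and subadditive valuations appear in [2, 13].

## 2 Preliminary

Each agent $i\in N$ has a monotone cost function $c_i:2^M\to\mathbb R_{\ge0}$ with $c_i(\emptyset)=0$. We write $c_i(e)$ for $c_i(\{e\})$, and $S+e$ and $S-e$ for adding and removing a chore. A *partial allocation* is a tuple $\mathbf X=(X_1,\dots,X_n)$ of disjoint bundles. It is an *allocation* if the bundles cover $M$.

**Definition 2.1 ($\alpha$-EFX).** For $\alpha\ge1$, a partial allocation $\mathbf X$ is $\alpha$-EFX if $c_i(X_i-e)\le\alpha\cdot c_i(X_j)$ for all $i,j\in N$ and all $e\in X_i$.

**Definition 2.2 (Cost Classes).** A function $c$ is *submodular* if

$$c(S+e)-c(S)\ge c(T+e)-c(T)\qquad\text{for all } S\subseteq T \text{ and } e\notin T.$$

It is *subadditive* if $c(S\cup T)\le c(S)+c(T)$ for all $S,T$. It is *XOS* if it is a maximum of finitely many nonnegative additive functions.

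**Definition 2.3 (Curvature [7]).** A monotone submodular function $c$ has *curvature at most $\kappa$* if $c(S+e)-c(S)\ge(1-\kappa)\,c(e)$ for all $S$ and all $e\notin S$.

Curvature 0 means that $c$ is additive. Every monotone submodular function has curvature at most 1.

## 3 Lower Bound for Submodular Costs

Throughout this section, let $g=\lceil\log_2(9n^3)\rceil$.

**Theorem 3.1.** *For every $\kappa\in(0,1)$ and $n\ge2$, there is an instance with $n$ agents and $3n-1$ chores that has the following properties.*

1. *Every $c_i$ is monotone and submodular, has curvature at most $\kappa$, and satisfies $c_i(e)=1$ for all $e\in M$.*
2. *For every $\alpha<4/(4-\kappa)$, every $\alpha$-EFX partial allocation assigns fewer than $2n+2g/(1-\kappa)$ chores.*

**Corollary 3.2.** *Whenever $2g<n-1$, there is a submodular instance with $n$ agents that has no $\alpha$-EFX allocation for any*

$$\alpha<\frac{4}{3+2g/(n-1)}=\frac43-O\!\left(\frac{\log n}{n}\right).$$

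*For each fixed $\alpha<4/3$, there are submodular instances with $n$ agents in which every $\alpha$-EFX partial allocation leaves at least $n-O_\alpha(\log n)$ chores unallocated.*

*Proof.* For the first claim, set $1-\kappa=2g/(n-1)$. Theorem 3.1 then says that fewer than $3n-1$ chores are assigned.

For the second claim, fix $\kappa<1$ with $4/(4-\kappa)>\alpha$. More than $n-1-2g/(1-\kappa)$ chores remain unallocated. ∎

### 3.1 Description of the Instance

Let $m=3n-1$. Each agent $i$ has a labelling $\chi_i:M\to\{0,1\}$, and she *splits* $\{x,y\}$ if $\chi_i(x)\ne\chi_i(y)$.

**Lemma 3.3.** *The labellings can be chosen so that the following holds. For every $1\le t\le n-g$, every set $\Gamma$ of $n-t$ agents, and every collection of $t$ disjoint pairs of chores, some agent in $\Gamma$ splits one of the pairs.*

*Proof.* Choose all labels independently and uniformly at random. Fix $t$, $\Gamma$ and the pairs. Because the pairs are disjoint, the $t(n-t)$ events of the form "agent $i\in\Gamma$ does not split pair $P$" are independent. Each has probability $1/2$. They therefore all occur with probability $2^{-t(n-t)}\le2^{-tg}$.

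There are at most $n^t$ choices for $N\setminus\Gamma$ and at most $(m^2/2)^t$ choices for the pairs. Since $nm^2<9n^3\le2^g$, the probability that the property fails is at most

$$\sum_{t=1}^{n}\left(\frac{nm^2}{2^{g+1}}\right)^{t}\le\sum_{t=1}^{n}2^{-t}<1 .$$

Hence suitable labellings exist. ∎

Fix such labellings and let $f_i$ be the function in Table 1. The cost function of agent $i$ is

$$c_i(S)=(1-\kappa)\,|S|+\kappa\,f_i(S).$$

A single chore costs 1, a split pair costs $2-\kappa/2$, and an unsplit pair costs 2.

**Lemma 3.4.** *Each $c_i$ is monotone and submodular, with curvature at most $\kappa$.*

*Proof.* For $e\notin S$, the marginal $f_i(S+e)-f_i(S)$ takes the following values.

| Size of $S$ | $0$ | $1$ | $2$ | at least $3$ |
|---|---|---|---|---|
| Marginal | $1$ | $1$ or $1/2$ | $1/2$ or $0$ | $0$ |

Every value in a column is at least every value in a later column. Hence $f_i$ is submodular. Its marginals are nonnegative, so it is also monotone.

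Both properties are preserved by nonnegative combinations with $|S|$. Finally, every marginal of $c_i$ is at least $1-\kappa=(1-\kappa)\,c_i(e)$. ∎

This proves the first part of Theorem 3.1.

### 3.2 Unfairness Guarantee

We first bound what remains of a large bundle after a suitable chore is removed.

**Lemma 3.5.** *For every agent $i$ and every bundle $S$ with $|S|\ge3$, there is a chore $e\in S$ such that*

$$c_i(S-e)=2+(1-\kappa)(|S|-3).$$

*Proof.* Two chores of $S$ have the same label for $i$. Let $e$ be any other chore of $S$. Then $S-e$ is an unsplit pair or has at least three chores, so $f_i(S-e)=2$. Therefore

$$c_i(S-e)=(1-\kappa)(|S|-1)+2\kappa=2+(1-\kappa)(|S|-3).\qquad∎$$

*Proof of Theorem 3.1, second part.* Let $\alpha<4/(4-\kappa)$. Suppose that $\mathbf X$ is $\alpha$-EFX and assigns at least $2n+2g/(1-\kappa)$ chores. Define

$$\Gamma=\{i\in N:|X_i|\ge3\},\qquad t=n-|\Gamma|.$$

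More than $2n$ chores are assigned, so $\Gamma\neq\emptyset$. Fewer than $3n$ chores exist, so $t\ge1$.

**Step 1: every bundle outside $\Gamma$ is a pair that no agent in $\Gamma$ splits.** Take $i\in\Gamma$ and $j\notin\Gamma$. If $X_j$ is empty, a singleton, or a pair split by $i$, then $c_i(X_j)\le2-\kappa/2$. By Lemma 3.5, some $e\in X_i$ then satisfies

$$c_i(X_i-e)\ge2=\frac{4}{4-\kappa}\left(2-\frac\kappa2\right)>\alpha\cdot c_i(X_j).$$

This contradicts $\alpha$-EFX.

**Step 2: $|\Gamma|<g$.** By Step 1, the bundles outside $\Gamma$ are $t$ disjoint pairs, and none of them is split by any of the $n-t$ agents in $\Gamma$. Lemma 3.3 excludes this when $n-t\ge g$.

**Step 3: some bundle is too large.** Every agent outside $\Gamma$ has exactly two chores, so

$$\sum_{i\in\Gamma}\bigl(|X_i|-2\bigr)\ge\frac{2g}{1-\kappa}.$$

By Step 2, some $i\in\Gamma$ has $|X_i|-2>2/(1-\kappa)$. Lemma 3.5 gives a chore $e\in X_i$ with

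$$c_i(X_i-e)>2+2-(1-\kappa)>3 .$$

For any $j\notin\Gamma$ we have $c_i(X_j)=2$. Hence $\alpha>3/2$, which contradicts $\alpha<4/(4-\kappa)<4/3$. ∎

**Remark (discarded chores).** For our instances, the number of discarded chores in Corollary 3.2 is asymptotically tight. Giving any two chores to each agent is exactly EFX and leaves $n-1$ chores unallocated.

**Remark (an explicit instance).** Christoforidis [5, pair expansion lemma] constructs explicit labellings for 255 agents and 764 chores with the following property. For $1\le t\le204$ and any $t$ disjoint pairs, more than $t$ agents split at least one of the pairs.

Use these labellings with $\kappa=8/9$, and consider an $\alpha$-EFX allocation with $\alpha<23/18$. Since $23/18<9/7=4/(4-\kappa)$, Step 1 applies. Only the $t$ agents outside $\Gamma$ can then split the $t$ pairs, so $t\ge205$ and $|\Gamma|\le50$.

There are 254 chores beyond two per agent, so some bundle has at least 8 chores. Lemma 3.5 gives $\alpha\ge(2+5/9)/2=23/18$, a contradiction. This explicit instance therefore excludes every ratio below $23/18\approx1.278$.

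### 3.3 Limit of the Approach

Step 1 uses the fact that a pair can be much cheaper for an agent than what remains of any of her triples. We show that no choice of submodular costs makes this gap larger for all pairs at once. Here the single-chore costs are arbitrary.

**Proposition 3.6.** *Suppose that $m>2n$ and that all costs are monotone and submodular, with curvature at most $\kappa\in[0,1]$. Then there is a pair $P$ such that every agent $i$ has a triple $T_i$ with*

$$\max_{e\in T_i}c_i(T_i-e)\le\frac{4}{4-\kappa}\,c_i(P).$$

*Proof.* Let $\tau_i=\min_{|T|=3}\max_{e\in T}c_i(T-e)$. Call a pair $P$ *cheap for $i$* if $\frac4{4-\kappa}\,c_i(P)<\tau_i$. We claim that the pairs that are cheap for $i$ form a forest on $M$.

Suppose that they contain a cycle. Let $x$ be a chore on the cycle with the largest cost $s=c_i(x)$, and let $y,z$ be its two neighbours on the cycle. Put $p=\max\{c_i(\{x,y\}),c_i(\{x,z\})\}$. Subadditivity gives

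$$c_i(\{y,z\})\le2s.$$

The curvature bound and submodularity give

$$c_i(\{y,z\})\le c_i(\{x,y,z\})-(1-\kappa)s\le2p-(2-\kappa)s.$$

Multiply the first inequality by $(2-\kappa)/2$ and add the second. This yields $c_i(\{y,z\})\le4p/(4-\kappa)$. All three pairs in $\{x,y,z\}$ therefore cost at most $4p/(4-\kappa)<\tau_i$, contradicting the definition of $\tau_i$. This proves the claim.

Thus at most $n(m-1)$ pairs are cheap for some agent. Since $m>2n$, this is fewer than $\binom m2$. Take $P$ to be a pair that is cheap for no agent, and take $T_i$ to be a triple attaining $\tau_i$. ∎

The triples $T_i$ may intersect each other and $P$, so the proposition does not produce an allocation. It shows only that a better lower bound needs a further argument, such as competition among the agents for their best triples.

## 4 Upper Bound for Restricted Single-Chore Costs

We say that an instance has *restricted single-chore costs* if there are numbers $c(e)\ge0$ such that $c_i(e)\in\{0,c(e)\}$ for all $i\in N$ and $e\in M$. The agents may disagree arbitrarily on larger bundles. The instances of Section 3 have this property.

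**Theorem 4.1.** *For monotone subadditive costs with restricted single-chore costs, a 2-EFX allocation can be computed in polynomial time using value queries.*

Let $M^+$ be the set of chores that have positive cost for every agent. The algorithm has two phases. The first uses top-trading envy cycles [3] and follows the approach of [1, 6] of allocating the costliest chores first. The second adapts the technique of Lin, Wu and Zhou [12], in which agents take turns adding their zero-cost chores to a cheapest bundle.

**Phase 1: Allocate $M^+$.** Give the $\min\{n,|M^+|\}$ chores of $M^+$ with the largest values $c(e)$ to distinct agents. Then process each remaining chore $e\in M^+$ as follows.

1. Every agent points to the owner of a bundle that is cheapest for her, possibly to herself.
2. Choose a cycle of pointers, and give each agent on it the bundle she points to.
3. Add $e$ to the bundle of one agent on the cycle.

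**Phase 2: Allocate the other chores.** For $i=1,\dots,n$, do the following.

1. If $|X_i|\le1$, agent $i$ exchanges bundles with the owner of a bundle that is cheapest for her, possibly with herself.
2. Agent $i$ receives every unallocated chore $e$ with $c_i(e)=0$.

*Proof of Theorem 4.1.* Call agent $i$ *safe* if $|X_i|\le1$ or $c_i(X_i)\le2c_i(X_j)$ for all $j\in N$. An allocation in which all agents are safe is 2-EFX. An agent whose own bundle is unchanged stays safe when other bundles are permuted or enlarged. We show that all agents are safe throughout the algorithm.

All agents are safe after the initial assignment. Suppose that Phase 1 processes a further chore $e$. Every bundle then contains one of the $n$ initial chores, so $c_i(e)=c(e)\le c_i(X_j)$ for all $i$ and $j$.

After the rotation, every agent on the cycle holds a cheapest bundle and is safe. The recipient $i$ of $e$ remains safe, because for all $j\ne i$,

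$$c_i(X_i+e)\le c_i(X_i)+c_i(e)\le2c_i(X_j).$$

Now consider agent $i$'s turn in Phase 2. If she exchanges bundles with another agent, that agent receives at most one chore and is safe. After Step 1, agent $i$ satisfies $c_i(X_i)\le2c_i(X_j)$ for all $j$. Indeed, she either holds a cheapest bundle or was already safe with at least two chores. By subadditivity and monotonicity, Step 2 does not change her cost. Hence all agents remain safe.

Every chore outside $M^+$ has cost zero for some agent, so all chores are allocated. There are at most $m+n$ rounds, each with $O(n^2+m)$ value queries, in addition to the $nm$ single-chore queries at the start. ∎

The ratio 2 is optimal for XOS costs in this class, since every chore in the XOS instance of [5] costs 1 to every agent. For submodular costs, Corollary 3.2 and Theorem 4.1 give the following.

**Corollary 4.2.** *For submodular instances with restricted single-chore costs, the optimal EFX approximation ratio over all numbers of agents lies in $[4/3,2]$.*

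## 5 Conclusion and Open Problems

We raised the lower bound for approximate EFX with submodular chores from below 1.11 to 4/3. The bound holds with identical single-chore costs and persists when almost $n$ chores may be discarded.

The main remaining problem is to determine the optimal ratio. A first case to consider is $m\le3n$ with identical single-chore costs, where Proposition 3.6 suggests that 4/3 may be the answer. Our construction uses more than two marginal values, so it does not decide whether exact EFX allocations exist for binary submodular costs [11, 16].
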